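\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.3in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{situation}[theorem]{Situation}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\calt}{\mathrm{calt}}
\newcommand{\cl}{\mathrm{cl}}
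\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Supp}{Supp}

\begin{document}

\title{Canonical alteration closure and localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the canonical alteration closure, an analogue of tight closure in characteristic zero, does not commute with localization. This answers a question of Epstein, McDonald, R.G.\ and Schwede. The counterexample is an ideal in a normal domain of finite type over an arbitrary field of characteristic zero, and it remains a counterexample in a local ring of this domain. The same ring shows that no closure operation in characteristic zero can be persistent, have the multiplier ideal of de Fernex and Hacon as its test ideal for ideals, and commute with localization. We relate closure relations on a cone to the bigness of a line bundle, and we construct a smooth projective family with a line bundle which is big over infinitely many prime divisors of the base, but not over the generic point.
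\end{abstract}

\maketitle

\section*{Introduction}

The radical and the integral closure of an ideal $I$ in a noetherian ring $R$ can be computed before or after inverting a multiplicative system $W$, with the same result. One says that a closure operation $\cl$ \emph{commutes with localization} if
\[
(IW^{-1}R)^{\cl}=I^{\cl}\,W^{-1}R
\]
for all $I$ and $W$. For the \emph{tight closure} of Hochster and Huneke \cite{HH} this property was an open problem for about twenty years, until Brenner and Monsky \cite{BM} found a counterexample in characteristic two. It rests on the behavior of the Frobenius in a family of plane quartics.

In characteristic zero, the role of the Frobenius is often taken over by resolution of singularities and by vanishing theorems, and the \emph{multiplier ideal} corresponds to the \emph{test ideal} of tight closure theory. Epstein, McDonald, R.G.\ and Schwede \cite{EMRS} have recently built closure operations directly from these tools. Their \emph{Koszul--Hironaka closure} and their iterated \emph{Hironaka closure} commute with localization. These two operations detect rational singularities, and they are in general smaller than tight closure. The third operation in \cite{EMRS} is the \emph{canonical alteration closure}. An element $f$ belongs to $I^{\calt}$ if
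\[
f\,\Gamma(Y,\omega_Y)\subseteq I\,\Gamma(Y,\omega_Y)
\]
for every regular alteration $Y\to\Spec R$. It is shown in \cite{EMRS} that the analogous definition in positive characteristic, with parameter test modules, gives back tight closure, and that for parameter ideals $I^{\calt}$ reduces to tight closure modulo large primes. It is also shown there, using a theorem of McDonald \cite{McD}, that the test ideal of this operation is the multiplier ideal $\cJ(R)$ of de Fernex and Hacon \cite{dFH}. Whether it commutes with localization is left open \cite[Table 1]{EMRS}.

Each single alteration imposes a condition which does commute with localization. So the question is whether one denominator serves for all alterations at once. We show in this paper that the answer is no. Over any field of characteristic zero we construct a normal domain $R$ of finite type and of dimension nine, an ideal $I$ and a prime ideal $\fP$ such that $(IR_\fP)^{\calt}$ is strictly larger than $I^{\calt}R_\fP$. One may also replace $R$ by its localization at a maximal ideal (Theorem \ref{main}).

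This cannot be repaired by modifying the definition, if one wants to keep the relation to multiplier ideals. Consider any operation on the ideals of normal domains which is \emph{persistent} for surjective homomorphisms and for which $\cJ(R)I^{\cl}\subseteq I$ holds. If it contains the canonical alteration closure, or if $\cJ(R)$ equals $\bigcap_I(I:I^{\cl})$, then it does not commute with localization (Theorem \ref{nogo}).

\medskip
The general strategy is that of Brenner and Monsky. If a persistent closure operation commutes with localization, then a closure relation on the generic fiber of a family holds on almost all special fibers. One therefore needs a geometric interpretation of the closure, and a family in which the geometric property jumps infinitely often.

Our interpretation concerns the \emph{cone} over a smooth projective variety $X$ with respect to an ample line bundle of the form $K_X+L$. A section of $K_X$ and a section of $L$ have a product $a$ of degree one. If $L$ is \emph{big}, then $a$ lies in the multiplier ideal, so it multiplies $I^{\calt}$ into $I$ for every $I$. If $L$ is not big and $a\neq0$, then we write down an ideal $I$ and an element $f\in I^{\calt}$ with $af\notin I$. The main step here is a vanishing statement which holds on every alteration of the cone, graded or not. It is turned into an ideal membership by means of Koszul complexes, as in the algebraic proof of Skoda's theorem (\cite{Lip}, \cite[Section 9.6]{Laz}).

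It remains to find a family in which a line bundle is big on a dense set of fibers, but not on the generic fiber. Lesieutre \cite{Les} gave an $\RR$-divisor on the family of blow-ups of the plane in ten points which is nef on the very general fiber and not nef over infinitely many prime divisors of the base. Pan and Shen \cite{PS} used this construction to show that volumes can jump over a dense set. We use a variant of Lesieutre's example which is defined over $\QQ(\sqrt2)$. An irrational class does not define a ring, so we also need a device which singles it out by integral data. For this we take the product with an abelian surface and pass to a projective bundle, a method of producing irrational boundaries which goes back to Cutkosky \cite{Cut}. We obtain a segment of classes $N_\lambda$ for which effectivity requires $\lambda\geq\sqrt2$ on the abelian surface and $\lambda\leq\sqrt2$ on the generic blow-up. On special blow-ups the second bound moves a little to the right, and an interval of big classes appears.

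\medskip
The paper is arranged as follows. Part \ref{alterationsection} recalls the closure operation (\ref{definitionsubsection}). A lemma on cyclic covers (\ref{cyclicsubsection}) gives both the test element property (\ref{testsubsection}) and the persistence which we need (\ref{persistencesubsection}). Part \ref{conesection} treats cones, first when $L$ is big (\ref{bigsubsection}) and then, after the vanishing lemma (\ref{vanishingsubsection}), when it is not (\ref{notbigsubsection}). In Part \ref{familysection} we construct the family. The first two of its subsections do not depend on the earlier parts. Part \ref{localizationsection} contains the two theorems and some consequences.

We do not address localization at a single element, the behavior under completion, or the smallest dimension in which a counterexample exists.

\section{Alterations and closure operations}
\label{alterationsection}

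Throughout, $k$ is a field of characteristic zero. In this part $R$ denotes a domain essentially of finite type over $k$. We use resolution of singularities freely.

\subsection{Canonical modules of regular alterations}
\label{definitionsubsection}

\

\medskip
A \emph{regular alteration} of $R$ is a proper, surjective and generically finite morphism $Y\to\Spec R$, where $Y$ is regular and integral. Every finite extension of the quotient field $Q(R)$ is the function field of a regular alteration. We denote by $\omega_Y$ the top exterior power of the locally free sheaf $\Omega_{Y/k}$, and we write $\Gamma(\omega_Y)$ for the finitely generated $R$-module $\Gamma(Y,\omega_Y)$. Replacing $k$ by a larger subfield of $R$ does not change $\omega_Y$ up to isomorphism.

For a morphism $\rho:Y'\to Y$ of regular alterations, the field trace induces a homomorphism $\Tr:\rho_*\omega_{Y'}\to\omega_Y$. Its composition with the pull-back of forms is multiplication by $\deg\rho$. Hence $\Gamma(\omega_Y)$ is a direct summand of $\Gamma(\omega_{Y'})$, and the two modules agree if $\rho$ is birational. So $\Gamma(\omega_Y)$ depends only on the function field of $Y$, and we may and will take all alterations to be projective.

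If $N$ is a line bundle on $Y$ which has a globally generated positive power, then
\begin{equation}
\label{kv}
H^j(Y,\omega_Y\otimes N)=0\quad\text{for all } j\geq1 .
\end{equation}
This is the relative Kawamata--Viehweg vanishing theorem \cite[Section 1-2]{KMM}, since $N$ is relatively nef, and every line bundle is relatively big for a generically finite morphism. The case of rings essentially of finite type follows from the case of finite type by localizing. For $N=\cO_Y$ it is the theorem of Grauert and Riemenschneider.

\begin{definition}[\cite{EMRS}]
The \emph{canonical alteration closure} of an ideal $I\subseteq R$ is
\[
I^{\calt}=\bigcap_Y\big(I\,\Gamma(\omega_Y):_R\Gamma(\omega_Y)\big),
\]
where $Y$ runs through the regular alterations of $R$.
\end{definition}

\begin{remark}
\label{basic}
Let $f\in I^{\calt}$. We will use two simple observations.
\begin{enumerate}
\item If an $R$-module $M$ is a quotient of some $\Gamma(\omega_Y)$, then $fM\subseteq IM$.
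\item For a multiplicative system $W\subseteq R\setminus\{0\}$ we have $f\in(IW^{-1}R)^{\calt}$. Indeed, a regular alteration of $W^{-1}R$ has the same function field as some regular alteration $Y$ of $R$, so its module of forms is $W^{-1}\Gamma(\omega_Y)$.
\end{enumerate}
\end{remark}

\subsection{Cyclic covers}
\label{cyclicsubsection}

\

\medskip
Adjoining roots produces further modules to which Remark \ref{basic}(i) applies. The following is a form of the usual decomposition for cyclic covers \cite[Section 3]{EV}.

\begin{lemma}
\label{cyclic}
Let $Y$ be a regular alteration of $R$, let $n\geq1$, and let $h\neq0$ be a rational function on $Y$ whose divisor has simple normal crossing support. Then
\[
M=\Gamma\big(Y,\omega_Y(-\lfloor\tfrac1n\Div h\rfloor)\big)
\]
is isomorphic to a direct summand of $\Gamma(\omega_{Y'})$ for some regular alteration $Y'$ of $R$.
\end{lemma}

\begin{proof}
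Let $\rho:Y'\to Y$ be a regular alteration whose function field contains an element $u$ with $u^n=h$. We claim that
\[
\eta\longmapsto\rho^*\eta/u\qquad\text{and}\qquad\eta'\longmapsto\Tr(u\eta')/\deg\rho
\]
define homomorphisms $M\to\Gamma(\omega_{Y'})\to M$. Their composition is the identity, so this suffices.

The claim is local on $Y$. Write $h$ as a unit times $\prod x_i^{m_i}$, where the $x_i$ are local equations of the components of $\Div h$. Write $m_i=nq_i+r_i$ with $0\leq r_i<n$ and set $v=u/\prod x_i^{q_i}$. Then $v^n$ is a unit times $\prod x_i^{r_i}$, so $v$ is a regular function. Hence $\Tr(u\eta')=(\prod x_i^{q_i})\Tr(v\eta')$ has the required form.

A section $\eta\in M$ is locally $(\prod x_i^{q_i+1})\theta$, where $\theta$ is a top form with logarithmic poles along $\prod x_i=0$. Therefore $\rho^*\eta/u=(\prod x_i/v)\rho^*\theta$. Let $D$ be a prime divisor on $Y'$. If no $x_i$ vanishes on $D$, then both factors are regular along $D$. Otherwise the integer
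\[
\ord_D\Big(\prod x_i/v\Big)=\sum(1-r_i/n)\ord_D(x_i)
\]
is positive, while $\rho^*\theta$, being the pull-back of a logarithmic form, has at most a simple pole along $D$. So $\rho^*\eta/u$ is regular.
\end{proof}

\subsection{Multiplier ideals and test elements}
\label{testsubsection}

\

\medskip
Suppose that $R$ is normal, with canonical divisor $K_R$. For an effective $\QQ$-divisor $\Delta$ such that $K_R+\Delta$ is $\QQ$-Cartier, and a log resolution $\pi:Y\to\Spec R$, one has the ideal
\[
\cJ(R,\Delta)=\Gamma\big(Y,\cO_Y(\lceil K_Y-\pi^*(K_R+\Delta)\rceil)\big)\subseteq R .
\]
The \emph{multiplier ideal} $\cJ(R)$ is the sum of these ideals over all $\Delta$ \cite[Corollary 5.5]{dFH}. Clearly $\cJ(R)\subseteq\cJ(W^{-1}R)$ for a localization. The next statement is the easier inclusion in \cite[Theorem D]{EMRS}, see also \cite{McD}. We include the short argument.

\begin{proposition}
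\label{test}
If $R$ is normal, then $\cJ(R)\,I^{\calt}\subseteq I$ for every ideal $I$.
\end{proposition}

\begin{proof}
Let $f\in I^{\calt}$ and fix $\Delta$. By Remark \ref{basic}(ii) we may assume that $R$ is local. Let $K_R$ and $K_Y$ be the divisors of one rational top form. There exist $n\geq1$ and $h\in Q(R)$ with $n(K_R+\Delta)=\Div h$. On a log resolution $Y$ where $\Div h$ has simple normal crossing support, $\cJ(R,\Delta)$ is isomorphic to the module $M$ of Lemma \ref{cyclic}. Hence $f\cJ(R,\Delta)\subseteq I\cJ(R,\Delta)\subseteq I$.
\end{proof}

\subsection{Persistence}
\label{persistencesubsection}

\

\medskip
To move closure relations to the fibers of a family we need persistence for surjective homomorphisms. It follows from the residue sequence, which is used in the same way for adjoint ideals \cite[Section 9.3.E]{Laz}.

\begin{proposition}
\label{persistence}
Let $\fp\subset R$ be a prime ideal and let $f\in I^{\calt}$. Then the image of $f$ in $R/\fp$ belongs to $(I(R/\fp))^{\calt}$.
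\end{proposition}

\begin{proof}
By induction along a saturated chain of prime ideals we may assume that $\fp$ has height one. Let $Z$ be a regular alteration of $R/\fp$. By Remark \ref{basic}(i) it is enough to show that $\Gamma(\omega_Z)$ is a quotient of $\Gamma(\omega_{Y'})$ for a regular alteration $Y'$ of $R$.

Localizing the normalization of $R$ we get a discrete valuation ring which dominates $R_\fp$ and whose residue field is finite over $\kappa(\fp)$. Embed this residue field and the function field of $Z$ over $\kappa(\fp)$ into a common finite extension, and lift the minimal polynomial of a primitive element. This gives a finite extension $K'$ of $Q(R)$ with a discrete valuation ring $V'$ which dominates $R_\fp$ and whose residue field contains the function field of $Z$.

Let $Y$ be a regular alteration of $R$ with function field $K'$. Let $D=D_1+\dots+D_r$ be the sum of the prime divisors on $Y$ whose image is $V(\fp)$. Over $\Spec R_\fp$ the scheme $Y$ is the spectrum of a semilocal Dedekind domain, namely of the normalization of $R_\fp$ in $K'$. Hence we may assume that $V'$ is the local ring of $Y$ along $D_1$, and the $D_i$ do not meet each other over the point $\fp$.

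Choose $0\neq g\in\fp$. The $D_i$ are components of $\Div_Y g$. The images of the other components of $\Div_Yg$, and the images of the intersections $D_i\cap D_j$ for $i\neq j$, are closed subsets which do not contain the point $\fp$. Choose $h\in R\setminus\fp$ which vanishes on all of them. After a modification of $Y$ which is an isomorphism over $\Spec R_\fp$ we may assume from the beginning that $\Div g$ has simple normal crossing support. After a further modification, which is an isomorphism where $h\neq0$, the same holds for $\Div(gh)$. Now the $D_i$ are exactly the components of $\Div g$ which are not components of $\Div h$. They are regular. They are also pairwise disjoint, since a component of $D_i\cap D_j$ would have codimension two and lie on three components of $\Div(gh)$.

For large $N$, the divisor of $h^N/g$ has negative coefficients exactly along the $D_i$. Hence $\lfloor\frac1n\Div(h^N/g)\rfloor=-D$ for $n\gg N$. By Lemma \ref{cyclic}, $\Gamma(Y,\omega_Y(D))$ is a quotient of some $\Gamma(\omega_{Y'})$. The sequence
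\[
0\longrightarrow\omega_Y\longrightarrow\omega_Y(D)\longrightarrow\bigoplus_i\omega_{D_i}\longrightarrow0
\]
and (\ref{kv}) show that $\Gamma(\omega_{D_1})$ is a quotient of $\Gamma(Y,\omega_Y(D))$. Finally, $D_1$ is a regular alteration of $R/\fp$ whose function field contains that of $Z$. So $\Gamma(\omega_Z)$ is a direct summand of $\Gamma(\omega_{D_1})$.
\end{proof}

\section{Cones over projective varieties}
\label{conesection}

In this part we show that bigness governs the test elements of degree one on a cone. We write the tensor product of line bundles additively, and we do not distinguish between a divisor and its line bundle. A $\QQ$-divisor is called \emph{$\QQ$-effective} if it is $\QQ$-linearly equivalent to an effective one.

\subsection{Section rings}

\

\begin{situation}
\label{cone}
Let $F$ be a finitely generated field extension of $k$ and let $X$ be a smooth, projective and geometrically connected variety over $F$ of dimension $d\geq1$. Let $L$ be a line bundle on $X$ such that $H=K_X+L$ is ample, and set
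\[
R=\bigoplus_{m\geq0}H^0(X,mH).
\]
This is a normal domain of dimension $d+1$, and we call the point $R_+$ the \emph{vertex}. Let
\[
p:V=\Spec_X\bigoplus_{m\geq0}\cO_X(mH)\longrightarrow X
\]
be the corresponding geometric line bundle, with zero section $X_0$. The natural morphism $V\to\Spec R$ is projective. It contracts $X_0$ to the vertex and is an isomorphism elsewhere. We have
\[
p^*H\sim-X_0\qquad\text{and}\qquad K_V+X_0\sim p^*K_X .
\]
The inclusion $p^*\cO_X(mH)=\cO_V(-mX_0)\subseteq\cO_V$ sends the pull-back of a section $r\in R_m$ to the function $r$.
\end{situation}

\subsection{The case of a big line bundle}
\label{bigsubsection}

\

\medskip
If $L$ is big, then we can move a divisor in $|L|$ slightly so as to gain a little along $X_0$.

\begin{proposition}
\label{bigcase}
In Situation \ref{cone}, suppose that $L$ is big. Let $\sigma\in H^0(X,L)$ and $\tau\in H^0(X,K_X)$. Then the element $a=\sigma\tau\in R_1$ belongs to $\cJ(R)$.
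\end{proposition}

\begin{proof}
We may assume that $a\neq0$. There exist a rational number $0<\varepsilon<1$ and an effective $\QQ$-divisor $G\sim_\QQ L-\varepsilon H$. Choose a rational number $0<\delta<1$ such that $(X,\delta G)$ is klt, and set
\[
\Theta=(1-\delta)\Div\sigma+\delta G,\qquad B=p^*\Theta+(2-\delta\varepsilon)X_0 .
\]
Then $K_X+\Theta\sim_\QQ(1-\delta\varepsilon)H$, and so $K_V+B\sim_\QQ0$. Let $\Delta$ be the push forward of $B$ to $\Spec R$. It follows that $K_R+\Delta$ is $\QQ$-Cartier and that its pull-back to $V$ is $K_V+B$.

Since $\Div_Va=X_0+p^*\Div\sigma+p^*\Div\tau$, we have
\[
B\leq\Div_Va+B',\qquad\text{where }B'=\delta p^*G+(1-\delta\varepsilon)X_0 .
\]
The pair $(V,B')$ is klt, because it is locally the product of $(X,\delta G)$ with a klt pair on the affine line. So on a log resolution $\mu:Y\to V$ all coefficients of $K_Y-\mu^*(K_V+B)+\Div_Ya$ are greater than $-1$. This means that $a\in\cJ(R,\Delta)$.
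\end{proof}

\subsection{A vanishing lemma}
\label{vanishingsubsection}

\

\medskip
The line bundle $-L$ has in general no positivity, so (\ref{kv}) does not apply to it. In cohomological degree $d$, however, it is enough that $L$ is not big. The proof combines duality on exceptional cycles, as it is used for surface singularities, with the argument of the negativity lemma.

\begin{lemma}
\label{vanishing}
In Situation \ref{cone}, suppose that $L$ is not big. Let $Y$ be a regular alteration of $R$ which factors through $V$, and let $q:Y\to X$ be the induced morphism. Then
\[
H^d(Y,\omega_Y\otimes q^*\cO_X(-L))=0 .
\]
\end{lemma}

\begin{proof}
Let $E$ be the pull-back of the divisor $X_0$ to $Y$. Its support is the fiber over the vertex, and $E\sim-q^*H$. Away from the vertex, $q^*L$ is the pull-back of a line bundle on the punctured spectrum of $R$. So by (\ref{kv}) and the projection formula, the finitely generated $R$-module in question is supported at the vertex. By the theorem on formal functions it is the inverse limit of the groups $H^d(Z,\omega_Y(-q^*L)|_Z)$ for $Z=nE$, $n\geq1$. A nonzero effective divisor $Z$ supported on $E$ is a projective Gorenstein scheme of pure dimension $d$ over $F$, with dualizing sheaf $\omega_Y(Z)|_Z$. By Serre duality it is therefore enough to show that
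\[
H^0(Z,\cO_Z(Z+q^*L))=0
\]
for every such $Z$.

Assume that this fails, and let $Z$ be a minimal counterexample. For a component $D$ of $Z$ consider the exact sequence
\[
0\longrightarrow\cO_{Z-D}(Z-D+q^*L)\longrightarrow\cO_Z(Z+q^*L)\longrightarrow\cO_D(Z+q^*L)\longrightarrow0 .
\]
By minimality the sheaf on the left has no nonzero section, so the sheaf on the right has one.

Let $\lambda>0$ be the smallest rational number such that $G=\lambda E-Z$ is effective. We call a component of $E$ \emph{extremal} if it does not occur in $G$. Extremal components exist, and they are components of $Z$. Since $Z+q^*L\sim_\QQ q^*(L-\lambda H)-G$, we get for every extremal component $D$ a relation
\begin{equation}
\label{extremal}
q^*(L-\lambda H)|_D\sim_\QQ G|_D+C_D ,
\end{equation}
where both $G|_D$ and $C_D$ are effective.

We claim that some extremal component maps onto $X$. Let $\overline Y$ be the normalization of $V$ in the function field of $Y$. The morphism $Y\to\overline Y$ is proper and birational, so its fibers are connected. Among the images in $\overline Y$ of the extremal components choose one which is maximal with respect to inclusion. Let $\xi$ be its generic point and let $\Phi\subseteq\Supp E$ be the fiber of $Y$ over $\xi$.

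Let $D$ be an extremal component which meets $\Phi$. By maximality, $\xi$ is the generic point of the image of $D$. Hence the fiber $D_\xi$, whose underlying set is $D\cap\Phi$, is integral and proper over $\kappa(\xi)$. Since $q$ factors through $\overline Y$, the left side of (\ref{extremal}) is $\QQ$-linearly trivial on $D_\xi$. An effective $\QQ$-linearly trivial divisor on such a scheme is zero, so $D\cap\Phi$ does not meet $\Supp G$. Thus $\Phi$ is the disjoint union of two closed subsets, namely of its intersection with the union of the extremal components and of its intersection with $\Supp G$. The first one is not empty and $\Phi$ is connected, so $\Phi\cap\Supp G=\emptyset$.

The preimage of $X_0$ in $\overline Y$ has pure dimension $d$ and is finite over $X_0$. So each of its components maps onto $X$. Take one which contains $\xi$, and let $D_0$ be its strict transform on $Y$. Then $D_0$ meets $\Phi$, so it does not occur in $G$. This proves the claim.

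The morphism $D_0\to X$ is surjective and generically finite. Pushing (\ref{extremal}) forward along it, we see that $L-\lambda H$ is $\QQ$-effective. Then $L$ is big, which is a contradiction.
\end{proof}

\subsection{The case of a line bundle which is not big}
\label{notbigsubsection}

\

\medskip
We now produce closure relations. It is important that the ideal and the element are chosen before the alteration.

\begin{proposition}
\label{notbigcase}
In Situation \ref{cone}, suppose that $L$ is not big, and let $0\neq a\in R_1$. Then there exist a homogeneous ideal $I\subset R$ and a homogeneous element $f\in R$ such that
\[
f\in I^{\calt}\qquad\text{and}\qquad af\notin I .
\]
In particular, $a\notin\cJ(R)$.
\end{proposition}

\begin{proof}
Choose $\ell\geq1$ such that $M=K_X+\ell H$ is very ample, and sections $w_0,\dots,w_d\in H^0(X,M)$ without a common zero. Choose also $r\geq1$ and $0\neq z\in H^0(X,rH-K_X)$.

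We have $-L=K_X-H$. By Serre duality there exists a class $c\in H^d(X,-L)$ such that $ac\neq0$ in $H^d(X,K_X)$. Choose $e\geq1$ and $x_0,\dots,x_d\in R_e$ without a common zero on $X$. The open sets $x_i\neq0$ form an affine covering of $X$, so $c$ is the \v Cech class of a fraction whose denominator is a power of $x_0\cdots x_d$. After replacing the $x_i$ by a common high power, and $e$ by the corresponding multiple, we may assume that
\[
c=\Big[\frac{g}{x_0\cdots x_d}\Big]\qquad\text{with }g\in H^0(X,-L+(d+1)eH),
\]
that $e>\ell$, and that
\begin{equation}
\label{ample}
-L+eH-jM\quad\text{is ample for }0\leq j\leq d+1 .
\end{equation}
Note that $zw_j\in R_{r+\ell}$ and $zg\in R_{r-1+(d+1)e}$. We set
\[
I=(x_0,\dots,x_d)\cdot(zw_0,\dots,zw_d)\qquad\text{and}\qquad f=zg .
\]

Assume that $af\in I$. Then $azg=\sum_{i,j}x_izw_jr_{ij}$ with $r_{ij}\in R_{de-\ell}$. Cancelling $z$ gives $ag=\sum_ix_ih_i$ with $h_i\in H^0(X,K_X+deH)$. Hence $ag/(x_0\cdots x_d)$ is a coboundary, contrary to $ac\neq0$. So $af\notin I$.

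Now let $Y$ be a regular alteration of $R$. Since $\Gamma(\omega_Y)$ depends only on the function field, we may assume that $Y$ factors through $V$. Let $q:Y\to X$ and $E$ be as in the proof of Lemma \ref{vanishing}. For a line bundle $N$ on $X$ we abbreviate $\omega_Y\otimes q^*\cO_X(N)$ by $\omega(N)$. If $y_0,\dots,y_d$ are sections of a line bundle $T$ on $X$ without a common zero, then the Koszul complex
\[
0\to\omega(N-(d+1)T)\to\dots\to\omega(N-2T)^{\binom{d+1}2}\to\omega(N-T)^{d+1}\to\omega(N)\to0
\]
is exact. Splitting it into short exact sequences shows that
\begin{equation}
\label{koszul}
H^0(Y,\omega(N))=\sum_iy_i\,H^0(Y,\omega(N-T)),
\end{equation}
provided that $H^j(Y,\omega(N-(j+1)T))=0$ for $1\leq j\leq d$.

We apply this first to $N=-L+(d+1)eH$, $T=eH$ and $y_i=x_i$. Here
\[
N-(j+1)T=-L+(d-j)eH .
\]
For $j<d$ this is ample by (\ref{ample}), so the cohomology vanishes by (\ref{kv}). For $j=d$ it vanishes by Lemma \ref{vanishing}. We apply (\ref{koszul}) a second time to $N=-L+deH$, $T=M$ and $y_i=w_i$. Now $N-(j+1)T$ is ample for all $j\leq d$ by (\ref{ample}), and $N-T=(de-\ell-1)H$.

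Let $\eta\in\Gamma(\omega_Y)$. Then $g\eta$ is a section of $\omega(-L+(d+1)eH)$, and the two steps together give $g\eta=\sum_{i,j}x_iw_j\eta_{ij}$ with
\[
\eta_{ij}\in H^0\big(Y,\omega((de-\ell-1)H)\big)=H^0\big(Y,\omega_Y(-(de-\ell-1)E)\big)\subseteq\Gamma(\omega_Y).
\]
Multiplying by $z$ we get $f\eta=\sum_{i,j}x_i(zw_j)\eta_{ij}\in I\,\Gamma(\omega_Y)$. Hence $f\in I^{\calt}$. The last statement follows from Proposition \ref{test}.
\end{proof}

\section{Big line bundles in families}
\label{familysection}

\subsection{Ten points on a cuspidal cubic}

\

\medskip
We give here an explicit variant of \cite[Theorem 1.2]{Les}. As in \cite{McM} we put the points on a cuspidal cubic, so that the special positions are given by linear equations.

Let $F$ be a field of characteristic zero. The smooth points of the cubic $y=x^3$ in $\PP^2_F$ are the points $(u,u^3)$. The parameter $u$ identifies their group law, with the flex $u=0$ as origin, with the addition \cite[Example II.6.11.4]{Har}. Let $u_1,\dots,u_{10}\in F$ be distinct and let $S$ be the blow-up of $\PP^2_F$ in the corresponding points. We denote by $\ell$ the pull-back of a line and by $E_1,\dots,E_{10}$ the exceptional curves. The strict transform $D$ of the cubic is isomorphic to the cubic, and it satisfies $D\sim-K_S$ and $D^2=-1$. A divisor $e\ell-\sum m_iE_i$ has degree zero on $D$ if and only if $3e=\sum m_i$. In this case its restriction to $D$ is trivial if and only if $\sum m_iu_i=0$.

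We consider the divisors
\[
P=7\ell-2(E_1+\dots+E_9)-3E_{10}\qquad\text{and}\qquad Q=E_1-E_2 .
\]
Their intersection numbers are
\[
P^2=4,\qquad Q^2=-2,\qquad P\cdot Q=P\cdot D=Q\cdot D=0 .
\]

\begin{definition}
We call $(u_1,\dots,u_{10})$ \emph{independent} if the $u_i$ are linearly independent over $\QQ$. We call it \emph{special} if there exist positive integers $m,n$ with $n^2-2m^2=1$ and
\begin{equation}
\label{special}
3mu_{10}+2m(u_1+\dots+u_9)+n(u_2-u_1)=0 .
\end{equation}
\end{definition}

This Pell equation has infinitely many positive solutions. Their quotients $n/m$ are pairwise different and satisfy $\sqrt2<n/m\leq3/2$.

\begin{lemma}
\label{surface}
Let $\lambda\geq0$ be a rational number. Then the following hold.
\begin{enumerate}
\item If $(u_1,\dots,u_{10})$ is independent and $\lambda>\sqrt2$, then $P+\lambda Q$ is not $\QQ$-effective.
\item If $(u_1,\dots,u_{10})$ is special, with $m,n$ as above, and $\lambda<n/m$, then $P+\lambda Q$ is big.
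\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $F$ is algebraically closed.

(i). Set $N=P+\sqrt2\,Q$. Since $N\cdot(P+\lambda Q)=4-2\sqrt2\lambda<0$, it is enough to show that $N$ is nef. We have $N^2=0$ and $N\cdot\ell=7$. So by the Hodge index theorem $N$ is nonnegative on every effective divisor of nonnegative self-intersection. Also $N\cdot D=0$. Let $C\neq D$ be an integral curve with $C^2<0$. Then $K_S\cdot C=-D\cdot C\leq0$, and the adjunction formula leaves two cases. If $C^2=-1$ and $D\cdot C=1$, then $(C+D)^2=0$, and so $N\cdot C=N\cdot(C+D)\geq0$. If $C^2=-2$ and $D\cdot C=0$, then $C\sim e\ell-\sum m_iE_i$ is disjoint from $D$. Hence $\sum m_iu_i=0$ and $3e=\sum m_i$. By independence $C\sim0$, so this case does not occur.

(ii). The divisor $C=mP+nQ$ satisfies $C^2=-2$ and $K_S\cdot C=0$, so $\chi(S,C)=0$ by Riemann--Roch. Its restriction to $D$ is trivial by (\ref{special}). Thus we have an exact sequence
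\[
0\longrightarrow\cO_S(C+K_S)\longrightarrow\cO_S(C)\longrightarrow\cO_D\longrightarrow0 .
\]
The group $H^2(S,C+K_S)$ is dual to $H^0(S,-C)$, which is zero because $C\cdot\ell>0$. Hence $H^2(S,C)=0$, and $H^1(S,C)$ maps onto $H^1(D,\cO_D)\neq0$. It follows that $h^0(S,C)=h^1(S,C)>0$. The divisor $P$ is big, since $P^2>0$ and $P\cdot\ell>0$. Therefore
\[
P+\lambda Q=\frac\lambda n\,C+\Big(1-\frac{\lambda m}n\Big)P
\]
is big.
\end{proof}

\subsection{An abelian surface and a projective bundle}

\

\medskip
Next we need a surface which imposes the opposite inequality. Fix an elliptic curve over $\QQ$ and let $B$ be its product with itself, considered over $F$. Let $B_1$ and $B_2$ be fibers of the two projections and let $B_3$ be the diagonal. We have $B_i^2=0$, and $B_i\cdot B_j=1$ for $i\neq j$. Set
\[
P'=B_3-2B_2\qquad\text{and}\qquad Q'=B_1+B_2 .
\]
Then $Q'$ is ample, and
\[
(P'+\lambda Q')^2=2(\lambda^2-2),\qquad(P'+\lambda Q')\cdot Q'=2\lambda .
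\]
Effective divisors on an abelian surface are nef. Hence $P'+\lambda Q'$ is not $\QQ$-effective for rational $\lambda$ with $0\leq\lambda<\sqrt2$, and it is big for $\lambda>\sqrt2$.

On $S\times B$ let $N_\lambda$ be the sum of the pull-backs of $P+\lambda Q$ and of $P'+\lambda Q'$. We consider the projective bundle of rank one quotients
\[
\pi:X'=\PP\big(\cO\oplus\cO(N_1)\oplus\cO(N_2)\big)\longrightarrow S\times B
\]
with the line bundle $L'=\cO_{X'}(1)$. The variety $X'$ is smooth, projective and geometrically connected, of dimension six.

\begin{proposition}
\label{bundle}
The following hold.
\begin{enumerate}
\item If $(u_1,\dots,u_{10})$ is independent, then $h^0(X',rL')=1$ for all $r\geq0$. In particular $L'$ has a nonzero section and is not big.
\item If $(u_1,\dots,u_{10})$ is special, then $L'$ is big.
\end{enumerate}
\end{proposition}

\begin{proof}
(i). We have
\[
H^0(X',rL')=\bigoplus_{i,j\geq0,\ i+j\leq r}H^0(S\times B,iN_1+jN_2).
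\]
If $i+j>0$, then $iN_1+jN_2=(i+j)N_\lambda$ for the rational number $\lambda=(i+2j)/(i+j)$. For $\lambda>\sqrt2$ the factor on $S$ has no nonzero section by Lemma \ref{surface}(i), and for $\lambda<\sqrt2$ the factor on $B$ has none. By the K\"unneth formula only the summand with $i=j=0$ remains.

(ii). Choose a rational number $\lambda$ with $\sqrt2<\lambda<n/m$. Then both factors of $N_\lambda$ are big, so $N_\lambda$ is big. The line bundles $L'-\pi^*N_1$ and $L'-\pi^*N_2$ have nonzero sections. Since $1<\lambda<2$, it follows that $L'-\pi^*N_\lambda$ is $\QQ$-effective. Choose a divisor $T$ on $S\times B$ such that $L'+\pi^*T$ is ample. For small rational $\varepsilon>0$ the divisor $(1-\varepsilon)N_\lambda-\varepsilon T$ is $\QQ$-effective. So
\[
L'=\varepsilon(L'+\pi^*T)+(1-\varepsilon)(L'-\pi^*N_\lambda)+\pi^*\big((1-\varepsilon)N_\lambda-\varepsilon T\big)
\]
is the sum of an ample and a $\QQ$-effective divisor.
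\end{proof}

\subsection{A family of cones}
\label{familysubsection}

\

\medskip
We now let the points move, and we pass to a double cover in order to arrive at Situation \ref{cone}. We use two parameters, so that all the special divisors in the base go through one point.

\begin{construction}
\label{family}
Let $A=k[s,t]$ and $K=k(s,t)$, and set
\[
u_i=s^i\quad(1\leq i\leq9),\qquad u_{10}=t .
\]
Over $K$ this tuple is independent. For a positive solution of $n^2-2m^2=1$ we call
\[
\fp_{m,n}=\big(3mt+2m(s+\dots+s^9)+n(s^2-s)\big)\subset A
\]
a \emph{special prime}. These are infinitely many prime ideals of height one, and they are all contained in $(s,t)$. A nonzero element of $A$ lies in only finitely many of them.

Let $0\neq b\in A$ be a multiple of all $u_i-u_j$, $i\neq j$. The constructions above can be carried out over $A_b$. They give a smooth projective family $\cX'\to\Spec A_b$ with a line bundle $L'$. Let $X'$ be the generic fiber. Choose a very ample line bundle $M$ on $X'$ such that $K_{X'}+M$ is very ample and $K_{X'}+M+L'$ is ample. Let $\rho:X\to X'$ be a double cover branched along a smooth member of $|2M|$. Then $X$ is smooth, projective and geometrically connected over $K$, and $K_X\sim\rho^*(K_{X'}+M)$. Set $L=\rho^*L'$. Then $H=K_X+L$ is ample, and there exist nonzero sections $\sigma\in H^0(X,L)$ and $\tau\in H^0(X,K_X)$.

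After replacing $b$ by a multiple we may assume the following.
\begin{enumerate}
\item $X$ is the generic fiber of a smooth projective family $\cX\to\Spec A_b$ with geometrically connected fibers, and $\rho$ extends to a finite surjective morphism $\cX\to\cX'$.
\item The line bundle $H=K_{\cX/A_b}+L$, where $L=\rho^*L'$, is ample on $\cX$, and $\sigma$ and $\tau$ extend to $\cX$.
\item For every $r\geq0$ the formation of $H^0(\cX,rH)$ commutes with base change.
\end{enumerate}
For (iii) note that the higher cohomology of $rH$ vanishes for large $r$. For the finitely many remaining $r$ we can make all cohomology modules free by inverting one element.

The ring $R'=\bigoplus_{r\geq0}H^0(\cX,rH)$ is a normal domain of finite type over $A_b$, of dimension $2+6+1=9$. Choose finitely many homogeneous algebra generators of positive degree, and let $R$ be the normalization of the $A$-algebra which they generate. Then $R\subseteq R'$ is a normal graded domain of finite type over $k$, with $R_0=A$ and $R_b=R'$. Multiplying $\sigma$ by a power of $b$ we may assume that
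\[
a=\sigma\tau\in R_1 .
\]
We set $\fP=R_+$ and $\fn=(s,t)\oplus R_+$. So $\fP$ is a prime ideal contained in the maximal ideal $\fn$. For a prime ideal $\fp\subset A$ we write $R(\fp)=R\otimes_A\kappa(\fp)$. In particular $R(0)=R\otimes_AK$.
\end{construction}

\begin{proposition}
\label{fibers}
In Construction \ref{family} the following hold.
\begin{enumerate}
\item There exist a homogeneous ideal $I\subset R$ and a homogeneous element $f\in R$ with $f\in(IR(0))^{\calt}$ and $af\notin IR(0)$. Moreover, $a\notin\cJ(R(0))$.
\item For every special prime $\fp$ with $b\notin\fp$, the ring $R(\fp)$ is a normal graded domain and $a\in\cJ(R(\fp))$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $b\notin\fp$ the ring $R(\fp)$ is the section ring of the fiber of $\cX$ over $\fp$, as in Situation \ref{cone}. A line bundle is big if and only if its pull-back under a finite surjective morphism is big. So by Proposition \ref{bundle}, $L$ is not big on the generic fiber and big on the fibers over the special primes. Now (i) follows from Proposition \ref{notbigcase} after clearing denominators, and (ii) follows from Proposition \ref{bigcase}.
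\end{proof}

\section{Localization}
\label{localizationsection}

We keep the notation of Construction \ref{family}.

\subsection{The counterexample}

\

\medskip
Ordinary ideal membership behaves well in a family.

\begin{lemma}
\label{specialize}
Let $J\subseteq R$ be an ideal and let $r\in R$ be such that $r\notin JR(0)$. Then $r\notin JR(\fp)$ for all but finitely many special primes $\fp$.
\end{lemma}

\begin{proof}
Consider the exact sequence
\[
0\longrightarrow(J+rR)/J\longrightarrow R/J\longrightarrow R/(J+rR)\longrightarrow0 .
\]
By generic freeness \cite[Theorem 14.4]{Eis} there exists $0\neq c\in A$ such that the two outer terms become free $A_c$-modules after inverting $c$. The left one is not zero, by assumption. So for $c\notin\fp$ the sequence remains exact after tensoring with $\kappa(\fp)$, and its left term, which is generated by $r$, remains nonzero.
\end{proof}

\begin{theorem}
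\label{main}
Let $k$ be a field of characteristic zero. Let $R$ be the normal nine-dimensional domain of finite type over $k$ from Construction \ref{family}, with its prime ideals $\fP\subset\fn$, and let $I$ and $f$ be as in Proposition \ref{fibers}{\rm(i)}. Then the following hold.
\begin{enumerate}
\item $f\in(IR_\fP)^{\calt}$.
\item For all but finitely many special primes $\fp$ we have $f\notin(IR_\fq)^{\calt}$, where $\fq=\fp\oplus R_+$.
\item $f\notin(IR_\fn)^{\calt}R_\fP$ and $f\notin I^{\calt}R_\fP$.
\end{enumerate}
Hence canonical alteration closure does not commute with localization, neither in $R$ nor in the local ring $R_\fn$.
\end{theorem}

\begin{proof}
(i). Since $\fP\cap A=0$, the ring $R_\fP$ is a localization of $R(0)$. So this follows from Remark \ref{basic}(ii).

(ii). By Lemma \ref{specialize} we have $b\notin\fp$ and $af\notin IR(\fp)$ for all but finitely many special primes. Fix such a prime $\fp$. The ring $T=R_\fq/\fp R_\fq$ is the local ring of $R(\fp)$ at the vertex. The ideal $(IR(\fp):af)$ is homogeneous and proper, so it is contained in $R(\fp)_+$. Hence $af\notin IT$.

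Assume that $f\in(IR_\fq)^{\calt}$. Then $f\in(IT)^{\calt}$ by Proposition \ref{persistence}. By Proposition \ref{fibers}(ii) we have $a\in\cJ(T)$. So Proposition \ref{test} gives $af\in IT$, a contradiction.

(iii). Assume that $wf\in(IR_\fn)^{\calt}$ for some $w\in R\setminus\fP$. The component $w_0\in A$ of $w$ in degree zero is not zero. So there exists a special prime $\fp$ as in (ii) with $w_0\notin\fp$. Then $R_\fq$ is a localization of $R_\fn$ in which $w$ is a unit. Remark \ref{basic}(ii) gives $f\in(IR_\fq)^{\calt}$, contrary to (ii). This proves the first statement. The second follows from it, because $I^{\calt}\subseteq(IR_\fn)^{\calt}$.
\end{proof}

For submodules of an artinian module, the canonical alteration closure is computed by a single alteration \cite[Section 6]{EMRS}. This is not true for ideals in general.

\begin{corollary}
For the ideal $I$ of Theorem \ref{main} and for any finitely many regular alterations $Y_1,\dots,Y_r$ of $R$, the inclusion
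\[
I^{\calt}\subseteq\bigcap_{i=1}^r\big(I\,\Gamma(\omega_{Y_i}):_R\Gamma(\omega_{Y_i})\big)
\]
is strict.
\end{corollary}

\begin{proof}
The modules $\Gamma(\omega_{Y_i})$ are finitely generated, so the formation of the right side commutes with localization. By Theorem \ref{main}(i) its localization at $\fP$ contains $f$. By Theorem \ref{main}(iii) the localization of the left side does not.
\end{proof}

\subsection{Other closure operations}

\

\medskip
The argument uses only formal properties of the closure on the special fibers. We can therefore state it for an arbitrary assignment $J\mapsto J^{\cl}$ from ideals to ideals, which need not even be idempotent.

\begin{theorem}
\label{nogo}
Let $k$ be a field of characteristic zero. Suppose that an assignment $J\mapsto J^{\cl}$ is given for the ideals of all normal domains $T$ essentially of finite type over $k$, with the following properties.
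\begin{enumerate}
\item It is persistent for surjective homomorphisms between such domains.
\item $\cJ(T)J^{\cl}\subseteq J$ for all $T$ and $J$.
\item Either $J^{\calt}\subseteq J^{\cl}$ for all $T$ and $J$, or $\bigcap_J(J:J^{\cl})=\cJ(T)$ for all $T$.
\end{enumerate}
Then $\cl$ does not commute with localization.
\end{theorem}

\begin{proof}
Under either alternative in (iii), Proposition \ref{fibers}(i) yields an ideal $J'\subset R(0)$ and an element $h\in(J')^{\cl}$ with $ah\notin J'$. Set $J=J'\cap R$, so that $J'=JR(0)$.

Assume that $\cl$ commutes with localization. After multiplying $h$ by a nonzero element of $A$ we then have $h\in J^{\cl}\subseteq R$. Let $\fp$ be a special prime with $b\notin\fp$. The normal domain $R(\fp)$ is a quotient of the localization $R\otimes_AA_\fp$. So $h\in(JR(\fp))^{\cl}$ by the assumption and by (i). By (ii) and Proposition \ref{fibers}(ii) it follows that $ah\in JR(\fp)$. This holds for infinitely many special primes, which contradicts Lemma \ref{specialize}.
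\end{proof}

\begin{remark}
Some lower bound such as (iii) is needed, since the identical operation satisfies (i) and (ii). Note also that the Koszul--Hironaka closure and the iterated Hironaka closure, which commute with localization, are trivial on all rational singularities \cite{EMRS}. So they do not satisfy $\bigcap_J(J:J^{\cl})=\cJ(T)$ for a rational singularity $T$ which is not of klt type.
\end{remark}

\subsection{Multiplier ideals of the fibers}

\

\medskip
The multiplier ideal of a fixed divisor on a smooth variety is compatible with restriction to general fibers \cite[Theorem 9.5.35]{Laz}. Our family shows that this fails for $\cJ(R)$, where the boundary $\Delta$ may be chosen anew on each fiber.

\begin{corollary}
For all but finitely many special primes $\fp$, the ideal $\cJ(R(\fp))$ is not contained in $\cJ(R)R(\fp)$. These primes form a Zariski dense subset of $\Spec A$.
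\end{corollary}

\begin{proof}
We have $\cJ(R)R(0)\subseteq\cJ(R(0))$, and $a\notin\cJ(R(0))$ by Proposition \ref{fibers}(i). By Lemma \ref{specialize} it follows that $a\notin\cJ(R)R(\fp)$ for almost all special primes. On the other hand, $a\in\cJ(R(\fp))$ for almost all of them by Proposition \ref{fibers}(ii). An infinite set of prime ideals of height one in $A$ is dense.
\end{proof}

\end{document}
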